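# A sharp self-trapping threshold for light Fröhlich polarons in a two-dimensional Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A light impurity in a two-dimensional condensate can be trapped by its own phonon cloud, but approximate theories disagree on how this happens. We determine the phase diagram of the Bogoliubov–Fröhlich model rigorously for a small ratio $M/m$ of impurity to boson mass. It is controlled by $\lambda=\alpha M/m$, and the threshold $\lambda_c\approx1.86$ is fixed by the Townes soliton. For every $\lambda<\lambda_c$, quantum correlations lower the mean-field energy by an amount of exact order $Mc^2\ln^2(m/M)$, and enhance the mass by at most a factor of order $\ln^2(m/M)$. These bounds are uniform in the ultraviolet cutoff. For $\lambda>\lambda_c$, the energy and the mass at small nonzero velocity both grow like $(m/M)^2$. The relative width of the crossover vanishes at least as a power of $M/m$.

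---

An impurity moving through a Bose–Einstein condensate (BEC) carries a cloud of Bogoliubov phonons, which at strong coupling can bind it. Grusdt and Fleischhauer [1] proposed to study this effect with dark-state polaritons, whose mass can be tuned far below that of the atoms. Their renormalization group (RG) calculation gives an extended intermediate regime between Lee–Low–Pines mean-field (MF) theory [2] and the self-trapped polaron. Feynman's method [3] instead gives a jump for $M/m\lesssim0.01$. Neither calculation has error bounds.

Product wave functions predict a threshold in two dimensions [4], but cannot exclude that correlated states become heavy at weaker coupling. Rigorous work has addressed other regimes:

- For gapped phonons, the energy is analytic in the coupling [5], and the Landau–Pekar mass formula holds for the optical polaron [6].
- For regular gapped models, there are strong-coupling asymptotics at fixed bare mass [7,8].
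- The three-dimensional Bogoliubov–Fröhlich model has been renormalized at fixed mass ratio [9].

The classical upper bound on the mass [8,10] would read $M_p\le M+\alpha m/2$ here. It allows an enhancement of order $(m/M)^2$ at every $\lambda>0$.

Here we show that the polaron stays light all the way up to the threshold. The asymptotic exactness of the MF energy for $M\to0$, stated in Ref. [1] at fixed $\alpha$, thereby extends to the entire range $\alpha<\lambda_c\,m/M$, and no further. All proofs are in the supplementary material.

**System:** We take the Fröhlich Hamiltonian of Ref. [1], without cavity loss and for a single impurity with position $x$ and momentum $p$:

$$H=\frac{p^2}{2M}+\int d^2k\,\omega_k a_k^\dagger a_k+\int_{|k|\le\Lambda_0}d^2k\,V_k\left(e^{ik\cdot x}a_k+\text{h.c.}\right),$$

$$\omega_k=c|k|\sqrt{1+k^2\xi^2/2},\qquad V_k^2=\frac{\alpha c^2}{4\pi}\left(\frac{k^2\xi^2}{2+k^2\xi^2}\right)^{1/2}.$$

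Here $c$ is the speed of sound and $\xi=1/(\sqrt2mc)$ is the healing length. Let $E(P)$ be the lowest energy at total momentum $P$. Its minimum is $E_0=E(0)$ [11]. The MF energy is

$$E_{\rm MF}=-\int_{|k|\le\Lambda_0}d^2k\,\frac{V_k^2}{\omega_k+k^2/2M}.$$

We use the usual curvature mass $M_p$ and a mass $M_p(v)$ at velocity $v$:

$$M_p=\limsup_{P\to0}\frac{P^2}{2[E(P)-E_0]},\qquad E_v\equiv\inf_P\,[E(P)-v\cdot P]=E_0-\tfrac12M_p(v)v^2 .$$

The two agree for a parabolic band. A similar finite-momentum mass is used in Ref. [7].

**Phase diagram:** Let $Q$ be the Townes soliton, the positive decaying radial solution of $-\nabla^2Q+Q=Q^3$ in the plane. Set

$$\varepsilon=\frac Mm\le\frac14,\qquad \lambda=\alpha\varepsilon,\qquad L=\ln\frac2\varepsilon,\qquad \lambda_c=\frac1{2\pi}\int d^2x\,Q^2\approx1.86 .$$

Our main result concerns the whole region below $\lambda_c$.

**Theorem 1.** *There are absolute constants $C,c_1>0$ with the following property. Let $0<\delta<1$ and $\lambda\le(1-\delta)\lambda_c$, and put $D=L^2/\delta+\delta^{-55}$. Then, for every finite $\Lambda_0$ and all $0<v^2\le c_1\delta c^2$,*

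$$0\le E_{\rm MF}-E_0\le CD\,Mc^2,\qquad 1\le\frac{M_p}{M}\le\frac{CD}{\delta},\qquad 1\le\frac{M_p(v)}{M}\le\frac{CD}{\delta}.\tag{1}$$

*If $\Lambda_0\xi\ge1$, then also*

$$E_{\rm MF}-E_0\ge c_1\lambda^2L^2Mc^2 .\tag{2}$$

For $\Lambda_0\xi\ge1$, the energy $|E_{\rm MF}|$ is at least of order $\lambda Mc^2/\varepsilon$. The relative error of MF theory is therefore $O(\varepsilon L^2)$ at any fixed $\lambda<\lambda_c$. The next statement shows that $\lambda_c$ cannot be replaced by a larger number.

**Theorem 2.** *Fix $\lambda>\lambda_c$ and $\kappa=\Lambda_0\xi\ge1$. There is a Pekar binding energy $e_*\ge c_1(\lambda/\lambda_c-1)^2/\lambda$, independent of $\varepsilon$, such that for $0<|v|<c$*

$$\left|\frac{\varepsilon^2E_0}{Mc^2}+e_*\right|\le C'\varepsilon^{1/3},$$

$$\frac{2e_*}{2+\kappa^2}-C'\varepsilon^{1/3}\frac{c^2}{v^2}\le\frac{\varepsilon^2M_p(v)}{M}\le\varepsilon^2+\frac{\lambda}{2(1-v^2/c^2)} .$$

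*The constant $C'$ depends only on $\kappa$ and on an upper bound for $\lambda$.*

At fixed $\kappa\ge1$ and fixed small $v\neq0$, the two theorems give

$$\lim_{M/m\to0}\frac{\ln[M_p(v)/M]}{\ln(m/M)}=\begin{cases}0,&\lambda<\lambda_c,\\ 2,&\lambda>\lambda_c.\end{cases}$$

On the scale of powers of $m/M$, the intermediate regime thus collapses to the line $\alpha=\lambda_c\,m/M$.

The theorems also bound the width of the crossover. Take $\delta=\varepsilon^{1/56}$ and $v^2=c_1\delta c^2$. As $\lambda/\lambda_c$ goes from $1-\delta$ to $1+\delta$, the mass $M_p(v)$ rises from $O(m)$ to at least a constant times $m(m/M)^{27/28}$. We have not optimized these exponents.

The difficulty in Theorem 1 is that kinetic energy and phonon attraction scale in the same way in two dimensions. Trapping must therefore be excluded at all momenta between $Mc$ and $mc$ at once. The same critical scaling governs the exponential moments of planar Brownian self-intersections [12].

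We split the phonons at a momentum $K$. The soft ones are treated semiclassically, with the sharp constant. The hard ones are perturbative if there are few of them, and cost too much energy otherwise. This turns any lower bound on the energy into a better one, and we iterate.

**Experimental considerations:** Reference [1] estimates that the Fröhlich description holds for $\alpha\le\eta(1+m/M)$, where $\eta$ depends on the confinement. This is the condition $\lambda\le\eta(1+\varepsilon)$. For light polaritons, reaching the threshold therefore requires $\eta\gtrsim1.86$. Of the two cases plotted there, $\eta=1$ stays below it and $\eta=10$ crosses it.

Our results concern the Hamiltonian $H$, and we do not re-examine its derivation for polaritons. We have not evaluated the constants, so we make no numerical prediction at a given mass ratio.

**Experimental signatures:** Momentum-resolved absorption probes $E(P)$. Below threshold the proof gives

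$$\frac{P^2}{2M_*}\le E(P)-E_0\le\frac{P^2}{2M},\qquad M_*=\frac{CD}{\delta}M,$$

for $|P|\le M_*c\sqrt{c_1\delta}$. The strong flattening of the band should occur at the same value of $\alpha M/m$ for all sufficiently light impurities.

**Summary:** Light Bose polarons in two dimensions have an asymptotically sharp self-trapping threshold. Below it, correlations change the energy by a squared logarithm and the mass by at most that much. This is compatible with a smooth crossover at each finite $M/m$.

Two points are not settled here. We do not know whether the factor $L^2$ is needed in the mass bound. Also, above threshold our lower bound on the mass requires $|v|/c\gg\varepsilon^{1/6}$, so it does not cover the limit $v\to0$ at fixed $\varepsilon$.

---

# Supplementary Material

## I. Units and notation

Set $M=c=1$, $g=\lambda/8\pi$ and $\Lambda=2/\varepsilon$, so that $L=\ln\Lambda$. Then

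$$\omega_k=|k|(1+k^2/\Lambda^2)^{1/2},\qquad V_k^2=g|k|(1+k^2/\Lambda^2)^{-1/2}\,\mathbf 1_{|k|\le\Lambda_0}.$$

The proof of (1) uses only radial symmetry, a finite cutoff, and

$$\omega_k\ge|k|,\qquad V_k^2\le g\min(|k|,\Lambda).\tag{3}$$

It therefore also covers the planar deformation-potential polaron with Debye cutoff $\Lambda$.

The operators $b_k=e^{ik\cdot x}a_k$ are bosonic and satisfy $pb_k=b_k(p+k)$. Omitting the measure $d^2k$, write

$$H_f=\int\omega_kb_k^\dagger b_k,\qquad R=\int|k|\,b_k^\dagger b_k,\qquad H_0=\tfrac12p^2+R,\qquad\|\psi\|_0^2=\langle\psi,H_0\psi\rangle .$$

Operator inequalities are meant as quadratic forms on the form domain of $p^2+H_f$. The letters $C$ and $c_i$ denote positive absolute constants, and $C$ may change from line to line.

For $\|u\|=1$ and $\rho_k=\int d^2x\,|u|^2e^{ik\cdot x}$, define the Pekar functional and its infimum,

$$\mathcal E_w[u]=\tfrac12\|\nabla u\|^2-\int w_k|\rho_k|^2,\qquad e[w]=\inf_u\mathcal E_w[u].$$

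Weinstein's inequality [13] states that $\|u\|_4^4\le2\|Q\|^{-2}\|\nabla u\|^2\|u\|^2$, with equality at $u=Q$. Since $\int|\rho_k|^2=4\pi^2\|u\|_4^4$,

$$e[w]\ge0\quad\text{whenever}\quad w\le\lambda_c/8\pi .\tag{4}$$

## II. Soft phonons

The first lemma adapts the method of Lieb and Thomas [14].

**Lemma 1.** *Consider any Fröhlich Hamiltonian whose coupling vanishes for $|k|>K$, where $K\ge1$. Suppose that $w=V^2/\omega\le g'$ and $\omega_k\le\beta K$ for $|k|\le K$. Then*

$$H\ge e[w]-C(1+g'+\beta)K^{5/3}.$$

*Proof.* The IMS localization formula confines the impurity to a disc of radius $\ell$ at a cost $C/\ell^2$. By translation invariance we may take $|x|\le\ell$.

Put $F_x(k)=\sqrt{w_k}\,e^{-ik\cdot x}$. Cover $|k|\le K$ by at most $CK^2/\Delta^2$ squares of side $\Delta\le K$. Let $\phi_j$ be the normalized nonzero restrictions of $\sqrt w$ to these squares, and let $\Pi$ project onto their span. The phase of $F_x$ varies by at most $\sqrt2\Delta\ell$ in each square, so

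$$\|(1-\Pi)F_x\|^2\le2\pi g'K^2\Delta^2\ell^2 .$$

Complete the $\phi_j$ to an orthonormal basis of $L^2(|k|\le K)$. Set $B_j=\int\bar\phi_j\sqrt\omega\,a_k$ and $F_j(x)=\langle\phi_j,F_x\rangle$. Then

$$H\ge\tfrac12p^2+\sum_j\left(B_j^\dagger B_j+\bar F_jB_j+F_jB_j^\dagger\right).$$

Completing squares bounds the terms outside the range of $\Pi$ from below by $-\|(1-\Pi)F_x\|^2$.

The remaining $B_j$ are independent oscillators with $[B_j,B_j^\dagger]\le\beta K$. Replacing $B_j^\dagger B_j$ by $B_jB_j^\dagger$ costs at most $C\beta K^3/\Delta^2$. The resulting operator is an average, over coherent-state projectors, of

$$\tfrac12p^2+\sum_j\left(|z_j|^2+2\,{\rm Re}\,\bar F_j(x)z_j\right).$$

Take the expectation in a state $u$ and minimize over the $z_j$. By Bessel's inequality the result is at least $\mathcal E_w[u]$. The choice $\ell=K^{-5/6}$, $\Delta=K^{2/3}$ makes all three errors of order $K^{5/3}$. ∎

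From here through Sec. VI, assume $\lambda\le(1-\delta)\lambda_c$. Let $\Phi_\le$ be the part of the interaction with $|k|\le K$. Then

$$H_\le\equiv\tfrac12p^2+H_f+\Phi_\le\ \ge\ \tfrac\delta2H_0+(1-\tfrac\delta2)\left[H_0+\frac{\Phi_\le}{1-\delta/2}\right].$$

The bracket has dispersion $|k|$ and $w\le g/(1-\delta/2)^2\le\lambda_c/8\pi$. Lemma 1 and (4) give

$$H_\le\ge\tfrac\delta2H_0-CK^{5/3}.\tag{5}$$

## III. Hard phonons

Call a phonon hard if $|k|>K$, and let $N$ count the hard phonons. Set

$$f_k=\frac{V_k}{\omega_k+k^2/2},\qquad h_k=kf_k,\qquad U_>=\exp\int_>f_k(b_k-b_k^\dagger).$$

This is the Gross transformation [15]. Define $U_\le$ in the same way from the soft modes. The product $U_0=U_\le U_>$ does not depend on $K$.

With $A^-=\int_>h_kb_k$ and $A^+=(A^-)^\dagger$, we have

$$U_>^\dagger b_kU_>=b_k-f_k\mathbf 1_{|k|>K},\qquad U_>^\dagger pU_>=p+A^-+A^+ .$$

Use $p\cdot A^--A^-\cdot p=\int_>k^2f_kb_k$. The terms linear in the hard modes and independent of $p$ then cancel, leaving

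$$U_>^\dagger HU_>=H_\le-\int_>V_kf_k+Y,\tag{6}$$

$$Y=A^+\!\cdot A^-+(Y_1+Y_2+\text{h.c.}),\qquad Y_1=p\cdot A^-,\qquad Y_2=\tfrac12A^-\!\cdot A^- .$$

If all modes are transformed, the constant in (6) is $E_{\rm MF}$. The vacuum at $P=0$ then shows that $E_0\le E_{\rm MF}$.

By (3),

$$|h_k|^2\le C\zeta(|k|),\qquad \zeta(r)=\frac{\min(r,\Lambda)}{r^2},\qquad \int|k|f_k^2\le CL .\tag{7}$$

For $r\ge1$ and any $z\in\mathbb R^2$,

$$\int_{|k|\ge r}\frac{\zeta(|k|)}{|z-k|^2+|k|}\le C\zeta(r)\ln(2r).\tag{8}$$

To see this, bound the integrand by $\zeta(\max(|k|,r))/(|z-k|^2+r)$. Both factors are radially decreasing about their centers, so the integral over the plane is largest at $z=0$. There the region $|k|\le r$ gives $\pi\zeta(r)\ln(1+r)$. The rest gives at most $2\pi\zeta(r)$, because $r\zeta(r)$ is nonincreasing.

**Lemma 2.** *Let $K,n\ge1$ and $\vartheta=n\ln(2K)/K$. If $\varphi$ and $\psi$ contain at most $4n$ hard phonons, then*

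$$\|A^-\psi\|^2\le C\vartheta\|\psi\|_0^2,\qquad|\langle\varphi,Y_l\psi\rangle|\le C\left(L\|\varphi\|+\sqrt\vartheta\,\|\varphi\|_0\right)\|\psi\|_0\quad(l=1,2).$$

*The same bounds hold at fixed total momentum.*

*Proof.* We work in momentum space, where every step preserves total momentum. In the $j$-phonon sector,

$$(A^-\psi)(p;\dots)=\sqrt j\int_>h_k\,\psi(p-k;k,\dots).$$

Apply the Cauchy–Schwarz inequality with weight $|p-k|^2+|k|$, and use (8) with $r=K$. This gives

$$\|A^-\psi\|^2\le C\,\frac{\ln2K}{K}\,\langle\psi,(Np^2+R)\psi\rangle .$$

The first claim follows. So does the case $l=1$, since $|\langle\varphi,Y_1\psi\rangle|\le\|p\varphi\|\|A^-\psi\|$.

For $l=2$, it suffices to bound $\|H_0^{-1/2}A^+\!\cdot A^+\varphi\|$. In the $(j+2)$-phonon sector, $A^+\!\cdot A^+\varphi$ equals

$$[(j+1)(j+2)]^{-1/2}\sum_{i\ne i'}h_{k_i}\!\cdot h_{k_{i'}}\,\varphi(p+k_i+k_{i'};\text{other momenta}),$$

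where the sum runs over hard phonons. Apply Cauchy–Schwarz to this sum with weights $|k_i|^{1/2}|k_{i'}|^{1/2}$.

Call the created momenta $k$ and $q$, with $|q|\le|k|$. Let $X=\sum|k_i|^{1/2}$, summed over the hard phonons of $\varphi$, so that $X^2\le NR$. The total weight, divided by that of the pair $(k,q)$, is at most

$$2+4X|q|^{-1/2}+X^2|q|^{-1}\le4(1+NR/|q|).$$

By permutation symmetry, and after shifting $p$,

$$\|H_0^{-1/2}A^+\!\cdot A^+\varphi\|^2\le C\Big\langle\varphi,\iint_{K<|q|\le|k|}\frac{\zeta(|k|)\zeta(|q|)\,(1+NR/|q|)}{|p-k-q|^2+|k|}\,\varphi\Big\rangle .$$

Integrate over $k$ with (8). The remaining integrals are

$$\int_{|q|>K}\zeta(|q|)^2\ln(2|q|)\le CL^2,\qquad\int_{|q|>K}\frac{\zeta(|q|)^2\ln(2|q|)}{|q|}\le C\,\frac{\ln2K}{K}.\tag{9}$$

The squared norm is therefore at most $CL^2\|\varphi\|^2+C\vartheta\|\varphi\|_0^2$. ∎

## IV. Energy below threshold

### A. An energy reserve

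Define

$$W=U_0(R+p^2/L)U_0^\dagger,\qquad F(s)=\max\{0,\,-\inf{\rm spec}\,(H-E_{\rm MF}-sW)\}.$$

With $A_\le=\int_\le h_k(b_k+b_k^\dagger)$,

$$W_K\equiv U_>^\dagger WU_>=\int|k|\,(b_k+f_k\mathbf 1_{|k|\le K})^\dagger(b_k+f_k\mathbf 1_{|k|\le K})+\frac{(p-A_\le)^2}{L}.$$

This operator commutes with $N$. By (7), its first term lies between $R/2-CL$ and $2R+CL$. Likewise $W\ge R/2-CL$.

Cauchy–Schwarz and (7) give $A_\le^2\le C(LR+K)$. Also $(p-A_\le)^2\ge t(p^2/2-A_\le^2)$ for $0\le t\le1$. A small absolute value of $t$ yields

$$c_2(R+p^2/L)-C(L+K)\le W_K\le C(H_0+L+K).\tag{10}$$

By (6),

$$\tilde H_s\equiv U_>^\dagger(H-E_{\rm MF}-sW)U_>=H_\le-sW_K+Y+\int_\le V_kf_k ,$$

and the last term is nonnegative. Choose $s_*=c_3\delta$ with $c_3\le1$ small. Then (5) and (10) imply

$$H_\le-sW_K\ge\tfrac{3\delta}8H_0-C(L+K^{5/3})\qquad(0\le s\le s_*).\tag{11}$$

Taking $K\ge\max(1,\Lambda_0)$ makes $Y=0$. Hence $F$ is bounded on $[0,s_*]$, for now by a cutoff-dependent constant.

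### B. The self-improving inequality

**Lemma 3.** *If $s\ge0$, $\sigma>0$ and $s+\sigma\le s_*$, then*

$$F(s)\le\frac{CL^2}{\delta}+C\left(\frac{L^2+F(s+\sigma)}{\sigma\delta^4}\right)^{11/12}.$$

*Proof.* With large absolute constants $C_1,C_2$, choose

$$n^2=C_1\frac{L^2+F(s+\sigma)}{\sigma},\qquad K=\left(\frac{C_2n}{\delta^2}\right)^{11/10}.$$

Then $K\ge n\ge1$. Since $\ln2K\le CK^{1/11}$, we also have $\vartheta\le C\delta^2/C_2$.

We localize in the phonon number, as in Ref. [16]. Take functions with $\chi_1^2+\chi_2^2=1$ and slopes at most $C/n$, such that $\chi_1(N)=1$ for $N\le n$ and $\chi_1(N)=0$ for $N\ge2n$. Put $\psi_i=\chi_i(N)\psi$.

*Few hard phonons.* Drop $A^+\!\cdot A^-\ge0$. For large $C_2$, Lemma 2 gives

$$\langle\psi_1,Y\psi_1\rangle\ge-\tfrac\delta4\|\psi_1\|_0^2-C\frac{L^2}{\delta}\|\psi_1\|^2 .$$

Together with (11),

$$\langle\psi_1,\tilde H_s\psi_1\rangle\ge\tfrac\delta8\|\psi_1\|_0^2-C\left(\frac{L^2}\delta+K^{5/3}\right)\|\psi_1\|^2 .\tag{12}$$

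*Many hard phonons.* By the definition of $F$,

$$\tilde H_s=\tilde H_{s+\sigma}+\sigma W_K\ge-F(s+\sigma)+\sigma W_K .$$

On $\psi_2$ we have $R\ge Kn\ge n^2$. For large $C_1$, half of the term $c_2\sigma R$ supplied by (10) therefore exceeds $F(s+\sigma)$. What is left gives

$$\langle\psi_2,\tilde H_s\psi_2\rangle\ge\frac{c_2\sigma}{2L}\|\psi_2\|_0^2-C(L+K)\|\psi_2\|^2 .\tag{13}$$

*Localization error.* Only $Y_1$, $Y_2$ and their adjoints change $N$. Thus

$$\tilde H_s-\sum_i\chi_i\tilde H_s\chi_i=\sum_{l=1}^2\gamma_l(N)Y_l+\text{h.c.},\qquad\gamma_l(N)=\tfrac12\sum_i[\chi_i(N+l)-\chi_i(N)]^2 .$$

Here $\gamma_l\le C/n^2$, and $\gamma_l=0$ for $N\ge2n$. Only components of $\psi$ with $N\le2n+2\le4n$ enter, so Lemma 2 bounds the error by

$$Cn^{-2}\left(\|\psi\|_0^2+L^2\|\psi\|^2\right).$$

Now $n^{-2}\le\sigma/(C_1L^2)$, $\sigma\le\delta$, and $\|\psi\|_0^2=\|\psi_1\|_0^2+\|\psi_2\|_0^2$. For large $C_1$, the positive terms in (12) and (13) absorb the first part of this error.

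We conclude that $F(s)\le C(L^2/\delta+K^{5/3})$. Inserting the value of $K$ proves the lemma. ∎

### C. Iteration

Take $s_j=s_*(1-2^{-j-1})$, so that $s_{j+1}-s_j=c_3\delta\,2^{-j-2}$. Lemma 3 and Young's inequality with exponents $12/11$ and $12$ give

$$F(s_j)\le2^{-12}F(s_{j+1})+C\left(L^2/\delta+2^{11j}\delta^{-55}\right).$$

Iterate this $J$ times. The remainder $2^{-12J}F(s_J)$ tends to zero because $F$ is bounded, and the series converges. Hence $F(s_*/2)\le CD$, with no dependence on $\Lambda_0$.

Since $W\ge R/2-CL$, we obtain, with $\bar s=s_*/4$,

$$H-\bar sR\ge E_{\rm MF}-CD .\tag{14}$$

This proves the energy bound in (1).

## V. Effective mass

Let $H_v=H-\int(v\cdot k)\,b_k^\dagger b_k$. Conjugation with $e^{iv\cdot x}$ shows that $E_v=-v^2/2+\inf{\rm spec}\,H_v$. The next lemma holds at every coupling. It uses the diamagnetic argument of Ref. [11].

**Lemma 4.** *For $|v|<1$,*

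$$\inf{\rm spec}\,H_v\ge\inf{\rm spec}\,(H-v^2R),\qquad\inf{\rm spec}\,H_v\ge E_0-\frac{\lambda v^2}{4\varepsilon^2(1-v^2)} .$$

*Proof.* Let $\Psi=u\otimes e^{a^\dagger(z)}|0\rangle$ with $u,z\in L^2$. The Feynman–Kac formula, with the phonons integrated out [3], reads

$$\langle\Psi,e^{-TH_v}\Psi\rangle=\int d^2x\;\mathbb E_x\left[\bar u(x_0)u(x_T)\,e^{S_v+B}\right],$$

$$S_v=\int_{0<t'<t<T}dt\,dt'\int V_k^2\,e^{-(\omega_k-v\cdot k)(t-t')}e^{ik\cdot(x_t-x_{t'})} .$$

Here $\mathbb E_x$ averages over Brownian paths starting at $x$. The boundary term obeys

$$|B|\le\|z\|^2+\frac{2\|z\|\,\|V/\omega\|}{1-|v|}$$

for all $T$, and $\|V/\omega\|$ is finite by (3).

Take absolute values in the path integral. By the symmetry $k\to-k$, the action ${\rm Re}\,S_v$ has the kernel

$$V_k^2\,e^{-\omega_k\tau}\cosh(v\cdot k\,\tau)\cos[k\cdot(x_t-x_{t'})],\qquad\tau=t-t' .$$

This is exactly the vacuum action of a model with a second phonon species $d_k$,

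$$H^{(2)}=H+\int\left[\omega_kd_k^\dagger d_k+(v\cdot k)(a_k^\dagger d_k+d_k^\dagger a_k)\right].$$

Therefore $\langle\Psi,e^{-TH_v}\Psi\rangle\le C_\Psi e^{-T\inf{\rm spec}\,H^{(2)}}$. The vectors $\Psi$ span a dense subspace, so $\inf{\rm spec}\,H_v\ge\inf{\rm spec}\,H^{(2)}$.

Completing the square in $d_k$ gives

$$H^{(2)}\ge H-\int\frac{(v\cdot k)^2}{\omega_k}\,a_k^\dagger a_k\ge H-v^2R .$$

This is the first claim.

For the second claim, bound the cosine by one in the difference of the actions:

$${\rm Re}\,S_v-S_0\le T\int\frac{V_k^2(v\cdot k)^2}{\omega_k[\omega_k^2-(v\cdot k)^2]}\le\frac{Tgv^2}{2(1-v^2)}\int\frac{1}{(1+k^2/\Lambda^2)^2}=\frac{T\lambda v^2}{4\varepsilon^2(1-v^2)} .$$

The same density argument applies, now comparing with $H$. ∎

For $v^2\le\bar s$, inequality (14) and $E_0\le E_{\rm MF}$ yield

$$H-v^2R=\left(1-\frac{v^2}{\bar s}\right)H+\frac{v^2}{\bar s}(H-\bar sR)\ge E_0-\frac{CD}{\bar s}v^2 .$$

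By Lemma 4, $M_p(v)\le M_*=CD/\delta$. Equivalently, $E(P)\ge E_0+v\cdot P-M_*v^2/2$ for all $P$. Choosing $v=P/M_*$ gives

$$E(P)-E_0\ge\frac{P^2}{2M_*}\qquad\text{for }|P|\le M_*\sqrt{\bar s},$$

and hence $M_p\le M_*$.

Finally, $E(P)-P^2/2$ is even, and it is concave as an infimum of affine functions. Thus $E(P)\le E_0+P^2/2$, which gives $M_p\ge1$ and $M_p(v)\ge1$. This completes the proof of (1).

## VI. The squared logarithm in the energy is sharp

Let $\Lambda_0\xi\ge1$, so that $\Lambda_0\ge\Lambda/2$. Use (6) with all modes transformed, at $P=0$. Take the trial state $|0\rangle-t\chi$, with the two-phonon wave function

$$\chi(k,q)=\frac{h_k\cdot h_q}{|k+q|^2+|k|+|q|}\qquad(1<|k|,|q|<\Lambda/2),$$

and zero elsewhere. Put $I=\iint(h_k\cdot h_q)\,\chi(k,q)$.

The off-diagonal element is $\langle0|Y_2\chi\rangle=I/\sqrt2$, and $Y_1$ does not contribute. On the support of $\chi$ we have $\omega_k\le2|k|$. Lemma 2 with $K=n=1$ then gives

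$$\langle\chi,(\tfrac12p^2+H_f+A^+\!\cdot A^-)\chi\rangle\le C\|\chi\|_0^2\le CI .$$

Equations (8) and (9) give $\|\chi\|^2\le C$. For a small absolute value of $t>0$, therefore,

$$E_0-E_{\rm MF}\le\frac{-\sqrt2\,tI+Ct^2I}{1+Ct^2}\le-c_4I .$$

To estimate $I$, keep only the region $2<|k|<\Lambda/3$, $|k+q|\le|k|/2$. There $(h_k\cdot h_q)^2\ge c_5g^2/k^2$. Since $\Lambda\ge8$,

$$I\ge\pi c_5g^2\int_{2<|k|<\Lambda/3}\frac{\ln(1+|k|/10)}{k^2}\ge c_6\lambda^2L^2 .$$

This proves (2) and completes Theorem 1. ∎

## VII. Above threshold

Now let $\lambda>\lambda_c$, $w=V^2/\omega$ and $\Lambda_0=\sqrt2\kappa/\varepsilon$. Rescaling lengths gives

$$e[w]=-\frac{e_*}{\varepsilon^2},\qquad e_*=-e[w_*],\qquad w_*(k)=\frac{g\,\mathbf 1_{|k|\le\sqrt2\kappa}}{1+k^2/4}\ge g\left(1-\frac{k^2}2\right).$$

For $u(x)=tQ(tx)/\|Q\|$, equality in Weinstein's inequality gives

$$\mathcal E_{w_*}[u]\le-c_7(\lambda/\lambda_c-1)t^2+C\lambda t^4 .$$

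Optimizing over $t$ yields the stated lower bound on $e_*$.

Lemma 1, with $K=\Lambda_0$ and $\beta=(1+\kappa^2/2)^{1/2}$, gives

$$E_0\ge-e_*\varepsilon^{-2}-C'\varepsilon^{-5/3}.\tag{15}$$

For an upper bound, test $H_v$ on the product of $u$ and the optimal coherent state. Since $|\rho_k|$ is even in $k$,

$$E_v\le\tfrac12\|\nabla u\|^2-\int\frac{V_k^2|\rho_k|^2}{\omega_k-v\cdot k}\le\mathcal E_w[u]-\int w_k|\rho_k|^2\frac{(v\cdot k)^2}{\omega_k^2}.$$

The left side depends only on $|v|$, so we may average over the direction of $v$. On the support of $w$ we have $k^2/\omega_k^2\ge2/(2+\kappa^2)$. Moreover, $\int w_k|\rho_k|^2\ge-\mathcal E_w[u]$. Taking the infimum over $u$ gives

$$E_v\le-e_*\varepsilon^{-2}\left(1+\frac{v^2}{2+\kappa^2}\right).\tag{16}$$

At $v=0$, inequalities (15) and (16) give the energy asymptotics. Their difference gives the lower bound on $M_p(v)$. The upper bound is the second claim of Lemma 4. This proves Theorem 2. ∎
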